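\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\FL}{\mathbf L}
\newcommand{\FP}{\mathbf P}
\newcommand{\FI}{\mathbf I}
\newcommand{\Q}{\mathcal Q}
\newcommand{\J}{\mathcal J}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\Tr}{\mathcal T}
\newcommand{\sC}{\mathsf C}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fB}{\mathfrak B}
\allowdisplaybreaks

\title[Causal Navier--Stokes system from the relativistic Boltzmann equation]{Derivation of a Causal Navier--Stokes System from the Relativistic Boltzmann Equation in a Periodic Box}
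\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We derive causal relativistic viscous hydrodynamics from the relativistic Boltzmann equation for hard balls on $\T^3$. We first construct an explicit Lorentz covariant first-order theory which carries the kinetic shear viscosity, bulk viscosity and conductivity. Its equations are semilinear wave equations, and we solve them uniformly in the Knudsen number $\e$. We then prove that, after an initial layer, its particle current and energy-momentum tensor agree with those of the Boltzmann solution up to $O(\e^2)$. This holds for smooth local equilibrium data of any size, on every compact time interval on which the Euler flow is smooth. For small perturbations of order $\e$ of a constant state, the approximation is global in time. The same estimates hold in every other hydrodynamic frame for those solutions which obey uniform bounds.
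\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The relativistic Boltzmann equation}
We set the speed of light and the rest mass equal to one and use the metric $g_{\mu\nu}=\operatorname{diag}(-1,1,1,1)$. Greek indices run from $0$ to $3$, the indices $i,j$ from $1$ to $3$, and $\partial_0=\partial_t$. A gas with Knudsen number $\e$ is described by
\begin{equation}\label{B}
\partial_tF+\hat p\cdot\nabla_xF=\frac1\e\Q(F,F),\qquad x\in\T^3=\R^3/\mathbb Z^3,\quad p\in\R^3,
\end{equation}
where $p^0=\sqrt{1+|p|^2}$ and $\hat p=p/p^0$. For hard balls the cross-section is constant, and
\[
\Q(F,F)=\int_{\R^3}\int_{\mathbb S^2}v_M\,[F(p')F(q')-F(p)F(q)]\,d\omega dq=:\Q^+(F,F)-\Q^-(F,F).
\]
Here $p',q'$ are the outgoing momenta, with directions $\pm\omega$ in the center of momentum system, and
\[
v_M=\frac{\fg\sqrt\fs}{4p^0q^0}\le1,\qquad \fg^2=2(p^0q^0-p\cdot q-1),\qquad \fs=\fg^2+4 .
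\]
We regard $\Q$ and $\Q^\pm$ as \emph{symmetric} bilinear forms. The operator $p^0\Q$ is Lorentz covariant.

Let $\chi=(1,p^0,p^1,p^2,p^3)$ be the vector of collision invariants. The particle current and the energy-momentum tensor together form the conserved $\R^5$-valued current
\[
\J^\mu[F]=(N^\mu,T^{\mu\nu})=\int_{\R^3}\frac{p^\mu}{p^0}\,\chi F\,dp,\qquad \partial_\mu\J^\mu[F]=0 .
\]
The zeros of $\Q$ are the J\"uttner distributions
\[
M_\psi=\exp(\psi\cdot\chi)=\exp(\alpha+\beta_\nu p^\nu),\qquad \psi=(\alpha,\beta_\nu)\in\U,
\]
where $\U\subset\R^5$ is the convex set on which $\beta^\nu$ is future timelike. We write $\beta^\nu=u^\nu/\theta$ with $u^\nu u_\nu=-1$. If $n,e,\fp$ denote the proper density, energy density and pressure, then
\begin{align*}
X^\mu(\psi)&:=\J^\mu[M_\psi]=\big(nu^\mu,\ (e+\fp)u^\mu u^\nu+\fp g^{\mu\nu}\big),\\
A^\mu(\psi)&:=\frac{\partial X^\mu}{\partial\psi}=\int_{\R^3}\frac{p^\mu}{p^0}\,\chi\otimes\chi\,M_\psi\,dp .
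\end{align*}
The matrices $A^\mu$ are symmetric and $A^0>0$. In particular $X^0$ is the gradient of a strictly convex function, hence a diffeomorphism of $\U$ onto an open set. The relativistic Euler equations are $A^\mu(\psi)\partial_\mu\psi=0$.

\subsection{A brief history on viscous limits of the relativistic Boltzmann equation}
The Chapman--Enskog expansion formally corrects the Euler equations by viscosity and heat conduction, see \cite{Groot}. For a Newtonian gas the resulting compressible Navier--Stokes approximation was justified by Kawashima--Matsumura--Nishida \cite{KMN}; see also \cite{LYZ,DL}. In relativity the same expansion gives the systems of Eckart and Landau--Lifshitz, which are acausal and unstable \cite{HL}. Causal replacements were obtained formally from kinetic theory by Israel--Stewart \cite{IS} and in \cite{DNMR}. Later Freist\"uhler--Temple \cite{FT1,FT2}, Bemfica--Disconzi--Noronha \cite{BDN1,BDN2} and Kovtun \cite{Kovtun} showed that first-order theories can be causal and stable if the fluid variables, that is the \emph{hydrodynamic frame}, are suitably chosen. Sroczinski \cite{Sro} obtained small global solutions of a system of this kind. Such theories have also been connected with kinetic theory \cite{HK,RDN}, again by formal expansions. We refer to \cite{Disconzi} for a survey.

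On the rigorous side, Speck--Strain \cite{SS} derived the relativistic Euler equations when the local equilibrium is comparable with a fixed global one. Wang--Xiao \cite{WX} made that limit uniform in the speed of light. Li--Zhong \cite{LZ} recently obtained the incompressible Navier--Stokes limit with the optimal rate. The first limit has no dissipation, while the second is parabolic and is not Lorentz covariant. We are not aware of an earlier rigorous derivation of a causal dissipative fluid system from the nonlinear equation \eqref{B}.

A related strategy appears in a different singular limit. Cao--Ouyang--Wang--Xiao \cite{COWX} proved the Newtonian limit of the relativistic Boltzmann equation on $\T^3$ for all time. They first obtain decay uniformly in the parameter. They then remove from the difference of the two solutions a macroscopic corrector, chosen so that the rest satisfies the conservation laws. Our global-in-time argument resembles this scheme, with a fluid system in place of one of the two kinetic equations, and uses a form of their estimate on the hydrodynamic part.

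\subsection{Main results}
Let $\FL_\psi f=-2\Q(M_\psi,f)$. We call $f$ \emph{microscopic} if $\int\chi f\,dp=0$, and $\FL_\psi^{-1}$ is the inverse on microscopic functions. We think of $Z=(Z_\mu)\in(\R^5)^4$ as a value of $\partial_\mu\psi$, and say that it is \emph{on-shell} at $\psi$ if $A^\mu(\psi)Z_\mu=0$. Any $Z_1,Z_2,Z_3$ have a unique on-shell extension. Put $\pi_Z=p^\mu\chi\cdot Z_\mu$. For on-shell $Z,Z'$ we define
\begin{equation}\label{form}
\fB_\psi(Z,Z')=\int_{\R^3}\frac{\pi_{Z'}}{p^0}\,\FL_\psi^{-1}\Big(\frac{\pi_Z}{p^0}M_\psi\Big)dp .
\end{equation}
As recalled in Lemma \ref{coef}, in the rest frame of $u$ one has
\begin{equation}\label{transport}
\fB_\psi(Z,Z')=\frac{2\eta}\theta\sigma_{ij}\sigma'_{ij}+\frac\zeta\theta\vartheta\vartheta'+\kappa\,\partial_i\alpha\,\partial_i\alpha',
\end{equation}
where $\vartheta=\partial_iu_i$ and $\sigma$ is the symmetric trace-free part of $\partial_iu_j$. This defines the Chapman--Enskog shear viscosity $\eta>0$, bulk viscosity $\zeta>0$ and conductivity $\kappa>0$.

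A \emph{first-order law} is a family of $5\times5$ matrices $\sC^{\mu\nu}(\psi)$, smooth on $\U$. We consider
\begin{equation}\label{fluid}
\partial_\mu\J^\mu=0,\qquad \J^\mu=X^\mu(\psi)-\e\sC^{\mu\nu}(\psi)\partial_\nu\psi+\e^2\Sigma^\mu .
\end{equation}
First-order theories have $\Sigma=0$; the term $\Sigma(t,x)$ leaves room for second-order ones. The law is \emph{consistent} if
\begin{equation}\label{cons}
Z'_\mu\cdot\sC^{\mu\nu}(\psi)Z_\nu=\fB_\psi(Z,Z')\quad\text{for all }\psi\text{ and all on-shell }Z,Z'.
\end{equation}
The Landau--Lifshitz law satisfies \eqref{cons}. The condition is unchanged by a change of frame, or by adding multiples of the Euler equations to the current. We measure a solution of \eqref{fluid} by
\begin{equation}\label{m}
m(t)=\|\partial\psi(t)\|_{H^6}+\|Y(t)\|_{H^6}+\|\Sigma(t)\|_{H^6},\qquad Y:=\frac1\e A^\mu(\psi)\partial_\mu\psi,
\end{equation}
where $\partial\psi=(\partial_t\psi,\nabla_x\psi)$.

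We now write down our system. Regard $\fp$ as a function of $(n,e)$, with partial derivatives $\fp_n,\fp_e$, and set
\begin{equation}\label{lambda}
r=\frac n{e+\fp},\qquad c_s^2=\fp_e+r\fp_n,\qquad
\lambda=\frac{\zeta+(\frac13+c_s^2)\eta+\kappa\fp_n^2/\theta}{c_s^2(1-c_s^2)(e+\fp)} .
\end{equation}
The sound speed satisfies $0<c_s<1$, so $\lambda>0$. With $V^{\mu\nu}=\eta\,\partial^\mu u^\nu+\lambda u^\nu\partial^\mu\fp$, the system is
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\partial_\mu N^\mu=0,\qquad \partial_\mu T^{\mu\nu}=0,\\
&N^\mu=nu^\mu-\e\big[\kappa\,\partial^\mu\alpha+r\lambda\,\partial^\mu\fp+r\eta\,(u^\mu\partial_\nu u^\nu-u^\nu\partial_\nu u^\mu)\big],\\
&T^{\mu\nu}=(e+\fp)u^\mu u^\nu+\fp g^{\mu\nu}-\e\big[V^{\mu\nu}+V^{\nu\mu}-g^{\mu\nu}V_\rho{}^\rho\big].
\end{aligned}\right.
\end{equation}
It is Lorentz covariant, $T^{\mu\nu}$ is symmetric, and it has the form \eqref{fluid} with $\Sigma=0$.

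Let $\varphi_0:\T^3\to\U$ be smooth, and let $Z$ be the on-shell extension of $\nabla_x\varphi_0$. The fluid data which correspond to the kinetic data $M_{\varphi_0}$ are
\begin{equation}\label{data}
\psi|_{t=0}=\varphi_0+\e A^0(\varphi_0)^{-1}\sC^{0\nu}(\varphi_0)Z_\nu,\qquad \J^0|_{t=0}=X^0(\varphi_0).
\end{equation}
The second condition determines $\partial_t\psi|_{t=0}$, because $\sC^{00}$ is invertible (Lemma \ref{structure}).

\begin{Theorem}[Uniform existence]\label{thm1}
The law in \eqref{NS} is consistent. The system \eqref{NS} is a semilinear wave system for $\psi$; in particular it is locally well posed and no signal travels faster than light. Moreover, the following hold with constants independent of $\e$.

\emph{(i)} Suppose that the Euler equations with data $\varphi_0$ have a smooth $\U$-valued solution on $[0,T]$. Then there are $\e_0,K>0$ and a compact set $\K\subset\U$ such that, for $0<\e\le\e_0$, the problem \eqref{NS}--\eqref{data} has a unique smooth solution on $[0,T]$, and
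\begin{equation}\label{H1}
\psi(t,x)\in\K,\qquad m(t)\le K\qquad(0\le t\le T).
\end{equation}

\emph{(ii)} For every $\psi_*\in\U$ there are $\delta_0,\e_0,\lambda_0,C>0$ such that, if $0<\e\le\e_0$, $0<\delta\le\delta_0$ and $\|\varphi_0-\psi_*\|_{H^9}\le\delta\e/C$, then the solution is global and
\begin{equation}\label{H2}
|\psi(t,x)-\psi_*|\le\delta\e,\qquad m(t)\le\delta\e\,e^{-\lambda_0\e t}\qquad(t\ge0).
\end{equation}
\end{Theorem}

For a constant J\"uttner distribution $J$, let $\mathcal H_J=H^2(\T^3;L^2(J^{-1}dp))$. Given a solution of \eqref{fluid}, define $\varphi$ by
\begin{equation}\label{phi}
X^0(\varphi)=\J^0 .
\end{equation}
Under \eqref{H1} this is possible for small $\e$. For the data \eqref{data} one has $\varphi(0)=\varphi_0$.

\begin{Theorem}[Navier--Stokes approximation for large data]\label{thm2}
Fix a consistent law, a compact set $\K\subset\U$ and $K,T>0$. There are $\e_0,C,c>0$ and a constant J\"uttner distribution $J$ with the following property. Let $0<\e\le\e_0$ and let $(\psi,\Sigma)$ be a smooth solution of \eqref{fluid} satisfying \eqref{H1}. Then \eqref{B} has a unique solution $F\in C([0,T];\mathcal H_J)$ with $F(0)=M_{\varphi(0)}$. It is nonnegative, and for $0\le t\le T$,
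\begin{equation}\label{err1}
\|\J^0[F]-\J^0\|_{H^2}\le C\e^2,\qquad \|\J^i[F]-\J^i\|_{H^2}\le C\big(\e^2+\e e^{-ct/\e}\big).
\end{equation}
In particular, \eqref{err1} holds for the solutions of Theorem \ref{thm1}\emph{(i)}.
\end{Theorem}

\begin{Theorem}[Global-in-time Navier--Stokes approximation]\label{thm3}
Fix a consistent law, $\psi_*\in\U$ and $\lambda_0>0$, and let $J=M_{\psi_*}$. There are $\delta_0,\e_0,\lambda_1,C,c>0$ with the following property. Let $0<\e\le\e_0$, $0<\delta\le\delta_0$, and let $(\psi,\Sigma)$ be a smooth solution of \eqref{fluid} satisfying \eqref{H2}. Then \eqref{B} has a unique solution $F\in C([0,\infty);\mathcal H_J)$ with $F(0)=M_{\varphi(0)}$. It is nonnegative, and for all $t\ge0$,
\begin{equation}\label{err2}
\begin{split}
\|\J^0[F]-\J^0\|_{H^2}&\le C\delta\e^3(1+t)e^{-\lambda_1\e t},\\
\|\J^i[F]-\J^i\|_{H^2}&\le C\delta\e^3(1+t)e^{-\lambda_1\e t}+C\delta\e^2e^{-ct/\e}.
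\end{split}
\end{equation}
In particular, \eqref{err2} holds for the solutions of Theorem \ref{thm1}\emph{(ii)} when $\delta$ and $\e$ are small.
\end{Theorem}

\begin{remark}
No perfect fluid has the accuracy \eqref{err1}. In the setting of Theorem \ref{thm1}(i), fix $t>0$ and let $X^0(\varphi_F)=\J^0[F]$. By \eqref{err1} and Lemma \ref{frame},
\[
\J^i[F]-X^i(\varphi_F)=-\e B^{ij}(\varphi)\partial_j\varphi+O(\e^2),
\]
where $B^{ij}$ represents the form $\fB$. Also $\varphi$ converges in $C^1_x$ to the Euler solution. Hence $\J[F]$ is at distance of order $\e$ from all perfect fluid currents wherever the Euler flow has nonzero shear, expansion, or rest-frame gradient of $\alpha$. In Theorem \ref{thm3} the error is $O(\e)$ relative to the amplitude $\delta\e$, uniformly in time. This includes the times $t\sim1/\e$, at which dissipation changes the solution at leading order.
\end{remark}

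\begin{remark}
For \eqref{NS} the derivation is unconditional, and Theorem \ref{thm2} puts no restriction on the variation of the temperature or the velocity. Theorems \ref{thm2} and \ref{thm3} also apply to the frames of \cite{FT2,BDN2,Kovtun} with the kinetic transport coefficients. Through $\Sigma$ they apply to systems of Israel--Stewart type. For those systems, however, \eqref{H1} and \eqref{H2} are assumptions which we do not verify. We do not treat shocks, and our constants are not claimed to be uniform in the Newtonian or massless limit.
\end{remark}

\subsection{Key points of the proof}
There are three main ingredients.

$\bullet$ \emph{Uniform-in-$\e$ estimates for the fluid.} The idea of choosing the frame so that dissipation acts through symmetric wave operators in the variables $\psi$ is due to Freist\"uhler--Temple \cite{FT1,FT2}, and \eqref{NS} is a variant of their system. We arrange that the whole principal part is $\e D\Box$, with a single symmetric matrix $D>0$. The Euler operator $A^\mu\partial_\mu\psi$ then serves as a multiplier. The resulting energy is positive because $|\hat p|<1$, which plays the role of the subcharacteristic condition in relaxation systems \cite{JX,Yong}. No relation between $\eta,\zeta,\kappa$ is needed.

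$\bullet$ \emph{A corrector restoring the conservation laws.} In a causal frame, $X^0(\psi)$ differs from the conserved density $\J^0$ at order $\e$. Thus $F-M_\psi$ violates the conservation laws, as does the difference of two solutions in \cite{COWX}. We remove the macroscopic corrector $M_\varphi-M_\psi$, with $\varphi$ from \eqref{phi}. This is a nonlinear counterpart of the corrector of \cite[Section 5]{COWX}; in physics the variables $\varphi$ are called the density frame \cite{NSW}. The remainder has no total mass, momentum or energy. Its hydrodynamic part can therefore be estimated by the test function method of \cite{EGKM}, used in \cite[Proposition 3.2]{COWX}.

$\bullet$ \emph{Large momenta.} In $L^2(M_\varphi^{-1})$ the transport term produces a factor $p^0$, which the bounded collision frequency cannot absorb. Caflisch \cite{Caflisch} treats the Newtonian analogue by splitting the remainder between a local and a global Maxwellian. We merge the two into the single weight $M_\varphi+\e J$, with $J$ hot. The factor $p^0$ then becomes $\log(1/\e)$, and coercivity survives.

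\subsection{Organization of the paper}
Section 2 contains the estimates on the collision operator and the computation of $\fB$. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections 3, 4 and 5, respectively.

\subsection{Notations}
The constants $C,c>0$, and those implicit in $\lesssim$ and $\simeq$, do not depend on $\e$, $\delta$ or $t$. For a weight $w>0$, which may depend on $(t,x)$, we put
\[
\langle f,h\rangle_w=\int_{\R^3}\frac{fh}w\,dp,\quad |f|_w^2=\langle f,f\rangle_w,\quad \|f\|_w^2=\int_{\T^3}|f|_w^2\,dx,\quad \|f\|_{2,w}^2=\sum_{|\gamma|\le2}\|\partial^\gamma f\|_w^2 .
\]
Multi-indices $\gamma$ refer to $x$ only. We write $\Tr=\partial_t+\hat p\cdot\nabla_x$, $\Box=-\partial_t^2+\Delta$, and
\[
\FP_\psi f=M_\psi\,\chi\cdot A^0(\psi)^{-1}\int_{\R^3}\chi f\,dp,\qquad f^\perp=(\FI-\FP_\psi)f .
\]
The function $f^\perp$ is microscopic, and so is every value of $\Q$.

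\section{Preliminaries}

\subsection{Nonlinear estimate}
\begin{Lemma}\label{bil}
If $\int w\,dp\lesssim1$ and $\Q^+(w,w)\lesssim w$, then $|\Q(f,h)|_w\lesssim|f|_w|h|_w$. This applies to every J\"uttner distribution. It also applies to $w=M+\e J$, uniformly for $0<\e\le1$, if $M\lesssim J$ are J\"uttner distributions.
\end{Lemma}
\begin{proof}
The bound for $\Q^-$ follows from $v_M\le1$ and $\int|h|\,dp\lesssim|h|_w$. By the Cauchy--Schwarz inequality,
\[
\Q^+(f,h)^2\le\Q^+(w,w)\,\Q^+(f^2/w,h^2/w).
\]
Divide by $w$, integrate, and use $\int\Q^+dp=\int\Q^-dp$. This bounds $\Q^+$. Finally $\Q^+(M,M)=\Q^-(M,M)\lesssim M$ and $\Q^+(M,J)\lesssim\Q^+(J,J)\lesssim J$.
\end{proof}

Thus $\Q$ is a bounded bilinear map on $\mathcal H_J$, where free transport is a unitary group. For fixed $\e$, equation \eqref{B} therefore has a unique local solution in $C_t\mathcal H_J$, which continues as long as its norm is bounded. Nonnegative data give a nonnegative solution. Indeed, on a ball of $\mathcal H_J$ the iteration $(\Tr+\Lambda)F_{k+1}=\e^{-1}\Q(F_k,F_k)+\Lambda F_k$ preserves nonnegativity for large $\Lambda$, and it is a contraction for short times. The energy identities below are justified by mollification in $x$.

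\subsection{Hilbert--Schmidt formulation}
We use the following classical facts \cite{Groot,GS}, which are also recorded in \cite[Section 2.3]{COWX}. The operator
\[
M_\psi^{-1/2}\FL_\psi M_\psi^{1/2}=\nu_\psi-\mathbf K_\psi,\qquad \nu_\psi(p)=4\pi\int_{\R^3}v_MM_\psi(q)\,dq,
\]
is symmetric and nonnegative on $L^2(dp)$. Its null space is spanned by the components of $\chi M_\psi^{1/2}$. For a gas at rest, the kernel of $\mathbf K_\psi$ is $k_\psi=k_2-k_1$, where
\begin{equation}\label{HS}
k_1=C_1e^\alpha v_Me^{-\ell},\qquad k_2=C_2e^\alpha\frac{\fs^{3/2}}{\fg p^0q^0}\Big[\frac\ell{\varrho^2}\Big(1+\frac1\varrho\Big)+\frac1\varrho\Big]e^{-\varrho}.
\end{equation}
Here $C_1,C_2$ are numerical constants, and
\[
\ell=\frac{p^0+q^0}{2\theta},\qquad \varrho=\Big(\ell^2-\frac{|p\times q|^2}{\theta^2\fg^2}\Big)^{1/2}=\frac{\sqrt\fs\,|p-q|}{2\theta\fg}.
\]

\begin{Lemma}\label{kernel}
Let $(\psi,\beta')$ range over a compact set on which both $\beta+\beta'$ and $\beta-\beta'$ are future timelike. Then $\nu_\psi\simeq1$ and
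\begin{equation}\label{kb}
|k_\psi(p,q)|\exp\big(\tfrac12|\beta'_\mu(p^\mu-q^\mu)|\big)\lesssim\bar k(p,q):=\frac{e^{-c|p-q|}}{p^0|p-q|}.
\end{equation}
Moreover, for microscopic $f$,
\begin{equation}\label{gap}
\langle\FL_\psi f,f\rangle_{M_\psi}\ge c|f|^2_{M_\psi}.
\end{equation}
\end{Lemma}
\begin{proof}
The function $\nu_\psi$ is bounded, continuous and positive. As $|p|\to\infty$ with $\hat p\to\omega$, we have $v_M\to\frac12(1-\omega\cdot\hat q)>0$. Hence $\nu_\psi\simeq1$.

The quantity $p^0q^0k_\psi(p,q)$ is Lorentz invariant. A bounded family of Lorentz transformations changes $p^0$, $q^0$ and $|p-q|$ by bounded factors, since $|p^0-q^0|\le|p-q|$. We may therefore assume that the gas is at rest. Then $|\beta'^0|+|(\beta'^i)|\le(1-c)/\theta$, so the exponential in \eqref{kb} is at most $\exp((1-c)|p-q|/(2\theta))$. The estimate for $k_1$ follows from $|p-q|\le p^0+q^0$. Since $\fg\le|p-q|$ and $\sqrt\fs\ge\max(\fg,2)$, we have $\max(|p-q|,2)/(2\theta)\le\varrho\le\ell$. Consequently
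\[
k_2\lesssim\frac{\fg\sqrt\fs\,(p^0+q^0)}{p^0q^0|p-q|^2}e^{-\varrho}\lesssim\frac{(1+|p-q|)^2}{p^0|p-q|}e^{-|p-q|/(2\theta)},
\]
which proves \eqref{kb}.

Schur's test and the inequality $q^0\le p^0(1+|p-q|)$ give the following fact:
\begin{equation}\label{tail}
\begin{gathered}
\bar k\,\mathbf 1_{|p|+|q|>R}\text{ defines an operator of norm }O(1/R)\text{ on }L^2,\\
\text{and }\ \bar k\,\mathbf 1_{|p|+|q|\le R}\in L^2(\R^6).
\end{gathered}
\end{equation}
Hence $\mathbf K_\psi$ is compact, and $0$ is an isolated eigenvalue of $\nu_\psi-\mathbf K_\psi$. By \eqref{tail} and dominated convergence, $\nu_\psi-\mathbf K_\psi$ is norm continuous in $\psi$. Its null space always has dimension five, so the gap is locally uniform. This is \eqref{gap}.
\end{proof}

\subsection{Some auxiliary estimates}
\begin{Lemma}\label{inverse}
Let $\psi_*\in\U$, let $\X=L^2(M_{\psi_*}^{-3/2}dp)$, and let $\X^\perp$ be its microscopic subspace. For $\psi$ in a small ball around $\psi_*$, we have $|f|_{M_\psi}\lesssim\|f\|_\X$. On that ball, $M_\psi\in\X$, the operators $\FP_\psi,\FL_\psi$ on $\X$ and the operator $\FL_\psi^{-1}$ on $\X^\perp$ depend smoothly on $\psi$, and
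\[
\|\partial_\psi^ke^{-\tau\FL_\psi}\|_{\X^\perp\to\X^\perp}\le C_ke^{-c\tau}\qquad(\tau\ge0).
\]
\end{Lemma}
\begin{proof}
Near $\psi_*$, both $\frac32\beta_*-\beta$ and $2\beta-\frac32\beta_*$ are future timelike. The first fact gives the embedding. The second gives the smoothness of $M_\psi$ and $\FP_\psi$, and then that of $\FL_\psi$ by Lemma \ref{bil}.

By \eqref{kb} with $\beta'=\beta_*/2$ and by \eqref{tail}, the operator $\FL_{\psi_*}-\nu_{\psi_*}$ is compact on $\X$. The space $\X$ is the direct sum of the invariant subspace $\X^\perp$ and the five-dimensional null space. Thus, outside $[\inf\nu_{\psi_*},\sup\nu_{\psi_*}]$, the spectrum on $\X^\perp$ consists of eigenvalues. The eigenfunctions belong to $L^2(M_{\psi_*}^{-1}dp)$, so the eigenvalues are real and at least $c$ by \eqref{gap}. Take a contour in the open right half-plane enclosing this spectrum. It also encloses the spectrum of $\FL_\psi$ on $\X^\perp$ for nearby $\psi$. The claims follow from the Cauchy integrals for $\FL_\psi^{-1}$ and $e^{-\tau\FL_\psi}$.
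\end{proof}

\begin{Lemma}\label{weight}
Let $\K'\subset\U$ be compact. Choose $\beta_\flat=(\theta_\flat^{-1},0,0,0)$ with $\theta_\flat$ so large that $\beta-2\beta_\flat$ is future timelike on $\K'$. Put $J=e^{-p^0/\theta_\flat}$ and $w=M_\psi+\e J$. For $\psi\in\K'$ and small $\e$, we have $|\FP_\psi f|_w\lesssim|\int\chi f\,dp|\lesssim|f|_w$, and
\begin{align}
(p^0)^kM_\psi/w&\lesssim\log^k(1/\e)\qquad(k=1,2),\label{log}\\
|\langle H,f\rangle_w|&\lesssim|H|_w\big(|f^\perp|_w+\sqrt\e\,|f|_w\big)\quad\text{for microscopic }H,\label{cross}\\
\langle\FL_\psi f,f\rangle_w&\ge c|f^\perp|_w^2-C\e|f|_w^2.\label{coer}
\end{align}
\end{Lemma}
\begin{proof}
Write $M=M_\psi$, and note that $M\lesssim J^2$. The first assertion follows from $M\le w\lesssim J$, and \eqref{log} follows from $M/w\lesssim\min(1,J/\e)$. If $\FP_\psi f=M\chi\cdot a$ and $H$ is microscopic, then
\[
|\langle H,\FP_\psi f\rangle_w|=\Big|\int H\,(\chi\cdot a)\frac{\e J}w\,dp\Big|\le|H|_w|a|\Big(\e\int|\chi|^2J\,dp\Big)^{1/2}.
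\]
This proves \eqref{cross}.

Put $h=w^{-1/2}f^\perp$ and $W=w/M=1+\e J/M$. Then $\langle\FL_\psi f^\perp,f^\perp\rangle_w=\int h\,(\nu_\psi-\mathbf K^\e)h\,dp$, where $\mathbf K^\e$ has the kernel $k_\psi(p,q)(W(q)/W(p))^{1/2}$. With $\beta'=\beta-\beta_\flat$ we have
\[
W(q)/W(p)\le\exp|\beta'_\mu(p^\mu-q^\mu)| .
\]
So this kernel is $O(\bar k)$ by Lemma \ref{kernel}. Since $W\to1$ locally uniformly, \eqref{tail} shows that $\|\mathbf K^\e-\mathbf K_\psi\|\to0$ as $\e\to0$, uniformly on $\K'$. Also $\int\chi w^{1/2}h\,dp=0$ and $|w^{1/2}-M^{1/2}|\le(\e J)^{1/2}$. Hence the projection of $h$ on the null space of $\nu_\psi-\mathbf K_\psi$ is $O(\sqrt\e\,\|h\|_{L^2})$. Now \eqref{gap} gives $\langle\FL_\psi f^\perp,f^\perp\rangle_w\ge c|f^\perp|_w^2$. Finally, Lemma \ref{bil} and the first display of the proof give $|\langle\FL_\psi f^\perp,\FP_\psi f\rangle_w|\lesssim\sqrt\e\,|f^\perp|_w|f|_w$. This proves \eqref{coer}.
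\end{proof}

\subsection{Transport coefficients}
We work in the rest frame of $u$, where $\beta_0=-1/\theta$. Integration by parts gives
\[
\fp=\int p^1\hat p^1M_\psi\,dp=n\theta,\qquad \fh:=\int(p^1)^2M_\psi\,dp=\theta(e+\fp),
\]
so that $r=\fp/\fh$. Let $S=\int(1,p^0)\otimes(1,p^0)M_\psi\,dp$ and $v=(\fp,\fh)$. Then
\begin{equation}\label{thermo}
(dn,de)=S(d\alpha,d\beta_0),\qquad d\fp=\fp\,d\alpha+\fh\,d\beta_0 .
\end{equation}
Therefore $z:=S^{-1}v=(\fp_n,\fp_e)$ and $c_s^2=v\cdot z/\fh>0$. Since $v\cdot z=\int z\cdot(1,p^0)\,p^1\hat p^1M_\psi\,dp$ and $|\hat p|<1$, the Cauchy--Schwarz inequality gives $(v\cdot z)^2<(z\cdot Sz)\fh=(v\cdot z)\fh$. Hence $c_s<1$.

Write $Z_\mu=(\partial_\mu\alpha,\partial_\mu\beta_\nu)$, and note that $\partial_i\beta_j=\partial_iu_j/\theta$. The on-shell condition is
\begin{equation}\label{shell}
(\partial_t\alpha,\partial_t\beta_0)=-\frac\vartheta\theta(\fp_n,\fp_e),\qquad \partial_t\beta_i+\partial_i\beta_0=-r\,\partial_i\alpha .
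\end{equation}
By \eqref{thermo}, it implies $\partial_t\fp=-c_s^2(e+\fp)\vartheta$.

\begin{Lemma}\label{coef}
The form $\fB$ is Lorentz covariant, and \eqref{transport} holds with smooth positive functions $\eta,\zeta,\kappa$ of $(\alpha,\theta)$.
\end{Lemma}
\begin{proof}
We have $\fB_\psi(Z,Z')=\int\pi_{Z'}G\,dp/p^0$ for any solution $G$ of $p^0\FL_\psi G=\pi_ZM_\psi$, because the null space does not contribute when $Z'$ is on-shell. This description is covariant. In the rest frame, \eqref{shell} gives
\[
\pi_Z=\frac1\theta\sigma_{ij}p^ip^j+(1-rp^0)p^i\partial_i\alpha+\frac\vartheta\theta\Big(\frac{(p^0)^2-1}3-\fp_np^0-\fp_e(p^0)^2\Big).
\]
The three terms are spherical harmonics of degrees $2,1,0$ with nonzero radial factors, and $\FL_\psi$ commutes with rotations. This gives \eqref{transport}. Positivity follows from \eqref{gap}, and smoothness from Lemma \ref{inverse}.
\end{proof}

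\section{Uniform existence for the causal Navier--Stokes system}

\subsection{Structure of the system}
\begin{Lemma}\label{structure}
The law in \eqref{NS} is consistent, and $\sC^{\mu\nu}+\sC^{\nu\mu}=2g^{\mu\nu}D$ for a smooth symmetric positive definite matrix $D(\psi)$.
\end{Lemma}
\begin{proof}
Denote the two square brackets in \eqref{NS} by $N_1^\mu$ and $T_1^{\mu\nu}$. In the rest frame,
\begin{gather*}
T_1^{00}=\eta\vartheta-\lambda\partial_t\fp,\qquad T_1^{ij}=2\eta\sigma_{ij}-\big(\tfrac13\eta\vartheta+\lambda\partial_t\fp\big)\delta_{ij},\qquad T_1^{0i}=\lambda\partial_i\fp-\eta\partial_tu_i,\\
N_1^0=-\kappa\partial_t\alpha+rT_1^{00},\qquad N_1^i=\kappa\partial_i\alpha+rT_1^{0i}.
\end{gather*}
Applying \eqref{shell} to $Z'$, we find
\[
Z'_\mu\cdot\sC^{\mu\nu}Z_\nu=\frac{2\eta}\theta\sigma'_{ij}\sigma_{ij}+\partial_i\alpha'\,(N_1^i-rT_1^{0i})+\frac{\vartheta'}\theta\Big(\frac13T_1^{ii}-\fp_nN_1^0-\fp_eT_1^{00}\Big).
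\]
The middle term is $\kappa\,\partial_i\alpha'\partial_i\alpha$. By \eqref{shell} for $Z$, the last parenthesis equals
\[
\Big[-\Big(\frac13+c_s^2\Big)\eta+c_s^2(1-c_s^2)(e+\fp)\lambda-\frac{\kappa\fp_n^2}\theta\Big]\vartheta=\zeta\vartheta .
\]
This proves \eqref{cons}.

The second derivatives cancel in $\partial_\mu(V^{\nu\mu}-g^{\mu\nu}V_\rho{}^\rho)$ and in $\partial_\mu(u^\mu\partial_\nu u^\nu-u^\nu\partial_\nu u^\mu)$. So the principal part of $\partial_\mu(N_1^\mu,T_1^{\mu\nu})$ is $D\Box\psi$, where
\[
D\,d\psi=(\kappa\,d\alpha+r\lambda\,d\fp,\ \eta\,du^\nu+\lambda u^\nu d\fp).
\]
By \eqref{thermo}, $r\,d\alpha+u^\nu d\beta_\nu=d\fp/\fh$. Also $u_\nu du^\nu=0$. Hence
\[
d\psi'\cdot D\,d\psi=\kappa\,d\alpha'd\alpha+\frac\eta\theta\,du'_\nu du^\nu+\frac\lambda\fh\,d\fp'd\fp .
\]
This form is symmetric and positive definite, since $du$ is spacelike and $(\alpha,\fp,u)$ are coordinates on $\U$.
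\end{proof}

With $Y$ as in \eqref{m}, the system \eqref{NS} is thus equivalent to
\begin{equation}\label{wave}
\partial_t^2\psi-\Delta\psi+D(\psi)^{-1}Y=\mathcal N(\psi)(\partial\psi,\partial\psi),
\end{equation}
where $\mathcal N(\psi)$ is a smooth quadratic form independent of $\e$. For fixed $\e$, the standard theory of semilinear wave equations gives a unique local smooth solution and propagation inside light cones. The solution continues as long as $\psi$ stays in a compact subset of $\U$ and $\|\partial\psi\|_{H^3}$ is bounded.

For arbitrary $Z\in(\R^5)^4$, define
\begin{equation}\label{energy}
\begin{split}
2\mathfrak e_\psi(Z)&=A^0Z_0\cdot Z_0+A^0Z_i\cdot Z_i+2Z_0\cdot A^iZ_i\\
&=\int_{\R^3}\Big[(\chi\cdot Z_0+\hat p^i\chi\cdot Z_i)^2+\sum_i(\chi\cdot Z_i)^2-(\hat p^i\chi\cdot Z_i)^2\Big]M_\psi\,dp .
\end{split}
\end{equation}
Since $|\hat p|<1$, we have $\mathfrak e_\psi(Z)\simeq|Z|^2$ on compact subsets of $\U$.

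\subsection{Energy estimates}
Put $n_s=\|\partial\psi\|_{H^s}$ and $y_s=\|Y\|_{H^s}$.
\begin{Proposition}\label{apriori}
Let $s\ge4$. Let $\psi$ be a smooth solution of \eqref{wave} with values in a compact set $\K\subset\U$ and with $n_{s-1}\le K$. For small $\e$, with constants depending only on $s,\K,K$,
\begin{equation}\label{Yest}
y_{s-1}(t)^2\lesssim e^{-ct/\e}y_{s-1}(0)^2+\frac1\e\int_0^te^{-c(t-\tau)/\e}n_s(\tau)^2d\tau .
\end{equation}
Moreover, there is a functional $E_s$ such that $cn_s^2-Cn_{s-1}^4\le E_s\le Cn_s^2$ and
\begin{equation}\label{Eest}
\frac d{dt}E_s+c\e y_s^2\lesssim n_{s-1}n_s(n_s+y_{s-1}).
\end{equation}
\end{Proposition}
\begin{proof}
\emph{Step 1. Estimate on $Y$.} Differentiate $\e Y=A^\mu\partial_\mu\psi$ in time and use \eqref{wave}. This gives
\[
\e\partial_tY+A^0D^{-1}Y=\Phi,\qquad \Phi=A^0(\Delta\psi+\mathcal N)+A^i\partial_i\partial_t\psi+(\partial_tA^\mu)\partial_\mu\psi,
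\]
with $\|\Phi\|_{H^{s-1}}\lesssim n_s$. Apply $\partial^\gamma$ with $|\gamma|=k\le s-1$, and test with $(A^0)^{-1}\partial^\gamma Y$. The gradient of $A^0D^{-1}$ is bounded in $H^{s-1}$ and $s-1\ge3$. So Sobolev multiplication bounds the commutator in $L^2$ by $Cy_{k-1}$, where $y_{-1}=0$. The term containing $\e\partial_t(A^0)^{-1}$ is absorbed for small $\e$. Thus
\[
\e\frac d{dt}\int(A^0)^{-1}\partial^\gamma Y\cdot\partial^\gamma Y\,dx+c\|\partial^\gamma Y\|_{L^2}^2\lesssim n_s^2+y_{k-1}^2 .
\]
Sum with the weights $\varsigma^k$, where $\varsigma$ is a small constant, and apply Gr\"onwall's inequality. This proves \eqref{Yest}.

\emph{Step 2. Estimate on $\partial\psi$.} Let $U=\partial^\gamma\psi$ with $|\gamma|\le s$. Then
\begin{equation}\label{U}
U_{tt}-\Delta U+D^{-1}\partial^\gamma Y=\Xi,\qquad \e\partial^\gamma Y=A^\mu\partial_\mu U+R,
\end{equation}
where $\Xi=\partial^\gamma\mathcal N-[\partial^\gamma,D^{-1}]Y$ and $R=[\partial^\gamma,A^\mu]\partial_\mu\psi$. The term $R$ is a sum of products $\partial^{\gamma_1}\nabla A^\mu\,\partial^{\gamma_2}\partial_\mu\psi$ with $|\gamma_1|+|\gamma_2|\le s-1$. By \eqref{wave}, $\|\partial_t\partial\psi\|_{H^{s-1}}\lesssim n_s+y_{s-1}$. The Moser inequalities therefore give
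\begin{equation}\label{comm}
\|R\|_{L^2}\lesssim n_{s-1}^2,\qquad \|\Xi\|_{L^2}+\|\partial R\|_{L^2}\lesssim n_{s-1}(n_s+y_{s-1}).
\end{equation}
Multiply the first equation of \eqref{U} by $\e\partial^\gamma Y$, whose $L^2$ norm is $O(n_s)$. The matrices $A^\mu$ are symmetric, so integration by parts gives
\begin{align*}
\int(U_{tt}-\Delta U)\cdot A^\mu\partial_\mu U\,dx&=\frac d{dt}\int\mathfrak e_\psi(\partial U)\,dx+O(n_{s-1}n_s^2),\\
\int(U_{tt}-\Delta U)\cdot R\,dx&=\frac d{dt}\int U_t\cdot R\,dx+O(n_s\|\partial R\|_{L^2}).
\end{align*}
The remaining term on the left is $\e\int D^{-1}\partial^\gamma Y\cdot\partial^\gamma Y\,dx\ge c\e\|\partial^\gamma Y\|^2_{L^2}$. Hence \eqref{Eest} holds for
\[
E_s=\sum_{|\gamma|\le s}\int\big(\mathfrak e_\psi(\partial U)+U_t\cdot R\big)dx .
\]
The bounds on $E_s$ follow from \eqref{energy} and \eqref{comm}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
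The structural assertions were proved in Section 3.1. By Taylor's formula, \eqref{data} gives $\sC^{0\nu}(\psi)\partial_\nu\psi=\sC^{0\nu}(\varphi_0)Z_\nu+O(\e)$ and $\partial_i\psi=Z_i+O(\e)$ at $t=0$. Since $\sC^{00}=-D$, also $\partial_t\psi=Z_0+O(\e)$. These errors are bounded in $H^7$ by $C\e\|\nabla\varphi_0\|_{H^8}$. As $Z$ is on-shell,
\begin{equation}\label{init}
n_7(0)+y_7(0)\lesssim\|\nabla\varphi_0\|_{H^8}.
\end{equation}

\emph{Step 1. Large data.} Let $\psi^E$ be the Euler solution, and let $\K$ be a compact neighborhood of its range. Consider an interval $[0,T']\subset[0,T]$ on which
\begin{equation}\label{boot}
\psi\in\K,\qquad n_3\le1+\sup_{[0,T]}\|\partial\psi^E\|_{H^3}.
\end{equation}
If $n_{s-1}$ is bounded there, then \eqref{Yest}, \eqref{Eest} and \eqref{init} give
\[
n_s(t)^2\lesssim1+\int_0^t\sup_{[0,\tau]}n_s^2\,d\tau .
\]
Taking $s=4,5,6,7$ in turn, we obtain $n_7+y_6\lesssim1$, independently of $T'$ and $\e$. Next,
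\[
A^\mu(\psi)\partial_\mu(\psi-\psi^E)=\e Y-\big(A^\mu(\psi)-A^\mu(\psi^E)\big)\partial_\mu\psi^E .
\]
The $L^2$ estimate for this symmetric hyperbolic system gives $\|\psi-\psi^E\|_{L^2}\lesssim\e$. By interpolation, $\psi-\psi^E\to0$ in $H^4$. By the equation, its time derivative tends to zero in $H^3$. So \eqref{boot} is strictly improved for small $\e$, and (i) follows by continuation.

\emph{Step 2. Small data.} Put $d_0=\|\varphi_0-\psi_*\|_{H^9}$. Assume on a time interval that
\begin{equation}\label{boot2}
n_7+\|\psi-\psi_*\|_{L^\infty}\le\delta_1\e,
\end{equation}
with a small constant $\delta_1$. Then $E_7\simeq n_7^2$. Let $A_*^\mu=A^\mu(\psi_*)$ and
\[
I=\sum_{|\gamma|\le7}\int A_*^0U_t\cdot\Big(U-\int U\,dx\Big)dx,\qquad U=\partial^\gamma\psi .
\]
By Poincar\'e's inequality, \eqref{U} and \eqref{comm}, we have $|I|\lesssim n_7^2$ and
\[
\frac{dI}{dt}\le-\sum_{|\gamma|\le7}\int\big(A^0_*\partial_iU\cdot\partial_iU-A_*^0U_t\cdot U_t\big)dx+C(y_7+n_7^2)n_7 .
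\]
The integrand equals $2\mathfrak e_{\psi_*}(\partial U)-2U_t\cdot A_*^\mu\partial_\mu U$. By \eqref{U} and \eqref{boot2}, $\|A_*^\mu\partial_\mu U\|_{L^2}\lesssim\e y_7+\delta_1n_7$. Hence $I'+cn_7^2\lesssim y_7^2$. For a small fixed $\varsigma>0$, \eqref{Eest} then yields
\[
\frac d{dt}(E_7+\varsigma\e I)+c\e(y_7^2+\varsigma n_7^2)\lesssim\delta_1\e\,n_7(n_7+y_7).
\]
For small $\delta_1$ the right side is absorbed. Together with \eqref{Yest} and \eqref{init}, this gives
\[
n_7+y_6\lesssim d_0e^{-\lambda_0\e t}.
\]
Since $\int\J^0dx$ is conserved, $\int X^0(\psi)\,dx=\int X^0(\varphi_0)\,dx+O(\e n_7)$. The oscillation of $\psi$ is $O(n_7)$, so $\|\psi-\psi_*\|_{L^\infty}\lesssim d_0$. These bounds improve \eqref{boot2} when $d_0/\e$ is small, and they imply \eqref{H2}. This completes the proof of Theorem \ref{thm1}. \qed

\section{Navier--Stokes approximation for large data}
In this section $\sC$ is any consistent law, $(\psi,\Sigma)$ is a smooth solution of \eqref{fluid} satisfying \eqref{H1}, and $\e$ is small. The constants in Sections 4.1 and 4.2 do not depend on $T$.

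\subsection{The conservative corrector}
Define smooth matrices $B^{ij}(\psi)$ by $Z_i'\cdot B^{ij}Z_j=\fB_\psi(Z,Z')$, where $Z,Z'$ are the on-shell extensions. Fix a compact neighborhood $\K'\subset\U$ of $\K$.

\begin{Lemma}\label{frame}
The field $\varphi$ in \eqref{phi} takes values in $\K'$, and
\begin{gather*}
\J^i=X^i(\varphi)-\e B^{ij}(\varphi)\partial_j\varphi+\e^2\Theta^i,\qquad
\partial_t\varphi=-A^0(\varphi)^{-1}A^i(\varphi)\partial_i\varphi+\e d,\\
\e^{-1}\|\varphi-\psi\|_{H^6}+\|\nabla\varphi\|_{H^5}+\|\Theta\|_{H^5}+\|d\|_{H^4}\lesssim m(t).
\end{gather*}
\end{Lemma}
\begin{proof}
We have $X^0(\varphi)=X^0(\psi)+\e j$, where $j=-\sC^{0\nu}\partial_\nu\psi+\e\Sigma^0$ and $\|j\|_{H^6}\lesssim m$. This gives the bounds on $\varphi-\psi$ and $\nabla\varphi$. In the rest of the proof, $O(\e^k)$ denotes a term bounded in $H^5$ by $C\e^km$. Taylor's formula gives
\[
X^i(\varphi)=X^i(\psi)+\e A^i(A^0)^{-1}j+O(\e^2).
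\]
The on-shell extension $Z$ of $\nabla\psi$ has $Z_0=\partial_t\psi-\e(A^0)^{-1}Y$, so $Z=\partial\psi+O(\e)$. Therefore
\[
\J^i-X^i(\varphi)=-\e\big(\sC^{i\nu}-A^i(A^0)^{-1}\sC^{0\nu}\big)Z_\nu+O(\e^2).
\]
Let $Z'_i$ be arbitrary and put $Z_0'=-(A^0)^{-1}A^iZ_i'$. By the symmetry of $A^\mu$ and by \eqref{cons},
\[
Z_i'\cdot\big(\sC^{i\nu}-A^i(A^0)^{-1}\sC^{0\nu}\big)Z_\nu=Z'_\mu\cdot\sC^{\mu\nu}Z_\nu=Z_i'\cdot B^{ij}(\psi)\partial_j\psi .
\]
Finally $B^{ij}(\psi)\partial_j\psi=B^{ij}(\varphi)\partial_j\varphi+O(\e)$, which proves the formula for $\J^i$. The formula for $\partial_t\varphi$ follows from $\partial_\mu\J^\mu=0$.
\end{proof}

\subsection{The approximate solution}
Here $M,\FP,\FL$ are taken at $\varphi(t,x)$. Let
\[
G_1=-\FL^{-1}(\FI-\FP)(\hat p\cdot\nabla_xM).
\]
If $Z$ is the on-shell extension of $\nabla\varphi$, then $(\FI-\FP)(\hat p\cdot\nabla_xM)=\pi_ZM/p^0$. Since $G_1$ is microscopic, \eqref{form} gives
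\begin{equation}\label{G1}
\J^i[G_1]=-B^{ij}(\varphi)\partial_j\varphi .
\end{equation}
The function $G_1$ depends only on $\varphi$ and $\nabla\varphi$. Let $\partial_t^EG_1$ be the expression obtained from $\partial_tG_1$ on replacing $\partial_t\varphi$ by $-(A^0)^{-1}A^i\partial_i\varphi$. Fix a smooth cutoff $\xi$ which equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. Define
\begin{align*}
G_2&=\FL^{-1}\big\{\Q(G_1,G_1)-(\FI-\FP)(\partial_t^E+\hat p\cdot\nabla_x)G_1\big\},\\
G_I&=-\xi(t/\sqrt\e)\exp\big(-t\FL_{\varphi(0,x)}/\e\big)\big[(G_1+\e G_2)|_{t=0}\big],\\
F_a&=M+\e G,\qquad G=G_1+\e G_2+G_I,\qquad \fr=\Tr F_a-\e^{-1}\Q(F_a,F_a).
\end{align*}

\begin{Proposition}\label{approx}
Let $\rho(t)=\e^2m(t)+\e m(0)e^{-ct/\e}$, with $c>0$ small. Then $F_a(0)=M_{\varphi(0)}$, $\J^0[F_a]=\J^0$, and
\begin{gather}
\|\J^i[F_a]-\J^i\|_{H^3}+\|\fr\|_{2,M}\lesssim\rho(t),\qquad \iint\chi\,\fr\,dpdx=0,\label{res}\\
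\sup_x\sum_{|\gamma|\le2}|\partial^\gamma G|_M\lesssim m(t)+m(0).\label{Gb}
\end{gather}
If $\varphi$ stays sufficiently close to a constant state $\psi_*$, the same bounds hold with the weight $M_{\psi_*}$ in place of $M$.
\end{Proposition}
\begin{proof}
Cover $\K'$ by finitely many of the balls of Lemma \ref{inverse}. At each $(t,x)$ we estimate in the corresponding space $\X$, on which $\Q$ and multiplication by $\hat p^i$ are bounded. By Lemma \ref{frame}, $\|\varphi(t)-\varphi(0)\|_{H^4}\lesssim t$. So on the support of $G_I$, one ball contains both $\varphi(t,x)$ and $\varphi(0,x)$. Near a constant state a single ball suffices, which will give the last assertion.

By Lemma \ref{inverse}, $G_1$ is linear in $\nabla\varphi$. Likewise $G_2$ is the sum of a term linear in $\nabla^2\varphi$ and a term quadratic in $\nabla\varphi$. The coefficients are smooth $\X^\perp$-valued functions of $\varphi$. Lemma \ref{frame} gives $\|\nabla\varphi\|_{H^5}+\|\partial_t\varphi\|_{H^4}\lesssim m$, and $H^5\subset W^{3,\infty}$. We thus have the following bounds in $x$:
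\begin{itemize}
\item $G_1$ and $G_2$ are $O(m)$ in $H^3\cap W^{2,\infty}$;
\item $\partial_tG_2$ and $\e^{-1}(\partial_t-\partial_t^E)G_1$ are $O(m)$ in $H^2$;
\item $G_I$ is $O(m(0)e^{-ct/\e})$ in $H^3\cap W^{2,\infty}$.
\end{itemize}
This proves \eqref{Gb}. The function $G$ is microscopic and vanishes at $t=0$. By \eqref{G1} and Lemma \ref{frame},
\[
\J^0[F_a]=\J^0,\qquad \J^i[F_a]-\J^i=\e^2(\J^i[G_2]-\Theta^i)+\e\J^i[G_I].
\]
Since $\partial_\mu\J^\mu=0$, it follows that $\int\chi\,\fr\,dp=\partial_i(\J^i[F_a]-\J^i)$. This proves \eqref{res}, except for the bound on $\fr^\perp$.

We have $\fr=\Tr M+\e\Tr G+\FL G-\e\Q(G,G)$ and $(\FI-\FP)\partial_tM=0$. The definitions of $G_1$ and $G_2$ give
\begin{align*}
\fr^\perp=(\FI-\FP)\Big\{&\e(\partial_t-\partial_t^E)G_1+\e^2\Tr G_2-\e\big[\Q(G,G)-\Q(G_1,G_1)\big]+\e\hat p\cdot\nabla_xG_I\\
&+(\FL_{\varphi(t)}-\FL_{\varphi(0)})G_I+(\e\partial_t+\FL_{\varphi(0)})G_I\Big\}.
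\end{align*}
The first line is $O(\rho)$ by the bounds above. The next term is $O(t\,m(0)e^{-ct/\e})$. The last term is $O(\sqrt\e\,m(0)e^{-ct/\e})$ and is supported in $t\ge\sqrt\e/2$. Both are $O(\rho)$ after decreasing $c$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Take $J$ from Lemma \ref{weight} and put $w=M_\varphi+\e J$. For fixed $\e$, the norm $\|\cdot\|_{2,w}$ is equivalent to that of $\mathcal H_J$. Let $F$ be the local solution. The remainder $f=F-F_a$ satisfies
\begin{equation}\label{rem}
\Tr f+\frac1\e\FL f=H-\fr,\qquad H=2\Q(G,f)+\frac1\e\Q(f,f),\qquad f(0)=0 .
\end{equation}
We assume that $\|f\|_{2,w}\le\e$ on a time interval, and we improve this bound. Put $l=\log(1/\e)$.

\emph{Step 1. A linear inequality.} Suppose that $\Tr h+\e^{-1}\FL h=H'+S$ with $H'$ microscopic. We have $|\Tr w|\lesssim p^0M$. Splitting $h=h^\perp+\FP h$ and using \eqref{log}, we get
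\[
\iint\frac{h^2|\Tr w|}{w^2}\,dpdx\lesssim l\,\|h^\perp\|_w^2+\iint\frac{p^0(\FP h)^2}M\,dpdx\lesssim l\,\|h^\perp\|_w^2+\|h\|_w^2 .
\]
Test the equation with $h/w$. By \eqref{cross}, \eqref{coer} and $l\ll1/\e$,
\begin{equation}\label{lin}
\frac d{dt}\|h\|_w^2+\frac c\e\|h^\perp\|_w^2\lesssim\|h\|_w^2+\e\|H'\|_w^2+\|S\|_w\|h\|_w .
\end{equation}

\emph{Step 2. Derivatives.} Write $f=f^\perp+M\chi\cdot a$. To avoid a singular commutator acting on $a$, we differentiate the two parts separately. For $|\gamma|\le2$ let
\[
f_\gamma=\partial^\gamma(f^\perp)+M\chi\cdot\partial^\gamma a=\partial^\gamma f-W_\gamma,\qquad W_\gamma=\sum_{0<\gamma'\le\gamma}\binom\gamma{\gamma'}\partial^{\gamma'}M\,\chi\cdot\partial^{\gamma-\gamma'}a .
\]
Derivatives of microscopic functions are microscopic, so $f_\gamma^\perp=\partial^\gamma(f^\perp)$. It follows that
\[
\sum_{|\gamma|\le2}\|f_\gamma\|_w\simeq\|f^\perp\|_{2,w}+\|a\|_{H^2}\simeq\|f\|_{2,w}.
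\]
Since $\FL f=\FL f^\perp$, we have
\[
\Tr f_\gamma+\frac1\e\FL f_\gamma=H_\gamma-\partial^\gamma\fr-\Tr W_\gamma,\qquad H_\gamma=\partial^\gamma H-\frac1\e[\partial^\gamma,\FL]f^\perp,
\]
and $H_\gamma$ is microscopic. The moments of \eqref{rem} give $\partial_t(A^0a)+\partial_i\J^i[f]=-\int\chi\,\fr\,dp$. As $\partial\varphi$ is bounded in $W^{2,\infty}$, we obtain
\begin{equation}\label{W}
\|\Tr W_\gamma\|_w\lesssim\|a\|_{H^2}+\|\partial_ta\|_{H^1}\lesssim\|f\|_{2,w}+\rho .
\end{equation}

By \eqref{log}, $|\partial^\gamma w^{-1/2}|\lesssim l^{|\gamma|}w^{-1/2}$ for $|\gamma|\le2$. Apply the Sobolev inequalities to the $L^2_p$-valued functions $w^{-1/2}f$ and $w^{-1/2}\nabla f$. This gives
\[
\big\||f|_w\big\|_{L_x^\infty}\lesssim l^2\|f\|_{2,w},\qquad \big\||\nabla f|_w\big\|_{L_x^4}\lesssim l\,\|f\|_{2,w}.
\]
Lemma \ref{bil}, \eqref{Gb} and the assumption $\|f\|_{2,w}\le\e$ now yield $\|H\|_{2,w}\lesssim l^2\|f\|_{2,w}$. The commutator $[\partial^\gamma,\FL]f^\perp$ is a linear combination of the terms $\Q(\partial^{\gamma'}M,f^\perp_{\gamma-\gamma'})$ with $\gamma'\ne0$. Since $\e l^4\lesssim1$,
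\begin{equation}\label{Hg}
\e\|H_\gamma\|_w^2\lesssim\|f\|_{2,w}^2+\frac1\e\sum_{|\gamma'|<|\gamma|}\|f_{\gamma'}^\perp\|_w^2 .
\end{equation}

\emph{Step 3. Conclusion.} Let $E=\sum_{|\gamma|\le2}\varsigma^{|\gamma|}\|f_\gamma\|_w^2$. For a small constant $\varsigma$, the last term of \eqref{Hg} is absorbed by the dissipation of lower order. Thus \eqref{lin}, \eqref{W} and \eqref{res} give $E'\lesssim E+\rho\sqrt E$. As $E(0)=0$,
\[
\|f(t)\|_{2,w}\le C_T\int_0^T\rho(\tau)\,d\tau\le C_T\e^2 .
\]
For small $\e$ this improves the assumption, so $F$ exists on $[0,T]$. Finally $\|\J^\mu[f]\|_{H^2}\lesssim\|f\|_{2,w}$, and \eqref{err1} follows from Proposition \ref{approx}. This completes the proof of Theorem \ref{thm2}. \qed

\section{Global-in-time Navier--Stokes approximation}
In this section $J=M_{\psi_*}$. The operators $\FP,\FL$ and the notation $f^\perp$ refer to the constant state $\psi_*$.

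\subsection{Estimate on the hydrodynamic part}
The next lemma is a differential form of \cite[Proposition 3.2]{COWX}, whose method goes back to \cite{EGKM}. That proposition concerns a gas at rest and a large speed of light, so we include a proof for an arbitrary $\psi_*$.

\begin{Lemma}\label{macro}
There is a quadratic form $\mathcal G$, with $|\mathcal G(h)|\lesssim\|h\|_J^2$, which has the following property. If $\Tr h=S$ and $\iint\chi h\,dpdx=0$ for all $t$, then
\[
\frac d{dt}\mathcal G(h)+c\|h\|_J^2\lesssim\|h^\perp\|_J^2+\|S\|_J\|h\|_J .
\]
\end{Lemma}
\begin{proof}
Write $\FP h=(a+b_\nu p^\nu)J$. The functions $a,b_\nu$ have mean zero. Let $\phi_a,\phi_\nu$ be the mean-zero solutions of $-\Delta\phi_a=a$ and $-\Delta\phi_\nu=b_\nu$. The moments of the equation bound $\partial_t(a,b_\nu)$ in $H^{-1}$. Hence each of these five functions $\phi$ satisfies
\begin{equation}\label{ell}
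\|\nabla\phi\|_{H^1}\lesssim\|h\|_J,\qquad \|\nabla\partial_t\phi\|_{L^2}\lesssim\|h\|_J+\|S\|_J .
\end{equation}
The equation reads
\[
\big(p^\mu\partial_\mu a+p^\mu p^\nu\partial_\mu b_\nu\big)J/p^0=S-\Tr h^\perp .
\]
The fourteen functions $p^\mu$ and $p^\mu p^\nu$, $\mu\le\nu$, are linearly independent. Indeed, a polynomial of degree at most two which vanishes on the mass shell is a multiple of $p^\mu p_\mu+1$, and so it is zero if it has no constant term. Integrate against a dual family of bounded, compactly supported functions of $p$. We find that each of $\partial_\mu a$ and $\partial_\mu b_\nu+\partial_\nu b_\mu$ has the form
\[
\partial_tq_0+\partial_iq_i+q,\qquad \|(q_0,q_i)\|_{L^2}\lesssim\|h^\perp\|_J,\quad \|q\|_{L^2}\lesssim\|S\|_J,
\]
where $q_0,q_i$ are linear in $h^\perp$.

Test the identity for $\partial_ia$ with $\partial_i\phi_a$, and the one for $\partial_ib_j+\partial_jb_i$ with $\partial_i\phi_j$. Note that $\int\partial_jb_i\,\partial_i\phi_j\,dx=\|\nabla\partial_j\phi_j\|_{L^2}^2\ge0$. Moving the derivatives of $q_0,q_i$ onto the test functions and using \eqref{ell}, we obtain
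\[
\mathcal G_1'+\|a\|_{L^2}^2+\sum_i\|b_i\|_{L^2}^2\lesssim\big(\|h^\perp\|_J+\|S\|_J\big)\|h\|_J .
\]
Next test the identity for $\partial_ib_0+\partial_tb_i$ with $\partial_i\phi_0$, and treat $\partial_tb_i$ in the same way as $\partial_tq_0$. This gives
\[
\mathcal G_2'+\|b_0\|_{L^2}^2\lesssim\Big(\|h^\perp\|_J+\sum_i\|b_i\|_{L^2}+\|S\|_J\Big)\|h\|_J .
\]
Here $\mathcal G_1,\mathcal G_2$ are bounded quadratic forms in $h$. Take $\mathcal G=\mathcal G_1+\varsigma\mathcal G_2$ with a small constant $\varsigma$, and apply Young's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
By \eqref{H2}, Lemma \ref{frame} and Proposition \ref{approx}, the function $F_a$ is defined for all $t\ge0$, and
\begin{equation}\label{rho}
\|F_a-J\|_{2,J}\lesssim\delta\e,\qquad \|\fr\|_{2,J}\lesssim\rho(t)\le\delta\e^3e^{-\lambda_0\e t}+\delta\e^2e^{-ct/\e}.
\end{equation}
The remainder $f=F-F_a$ satisfies
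\[
\Tr f+\frac1\e\FL f=H-\fr,\qquad H=\frac1\e\big[2\Q(F_a-J,f)+\Q(f,f)\big],\qquad f(0)=0 .
\]
Because of the corrector, \eqref{res} gives $\iint\chi f\,dpdx=0$ for all $t$. Hence Lemma \ref{macro} applies to $\partial^\gamma f$ for every $|\gamma|\le2$.

Write $\|\cdot\|=\|\cdot\|_{2,J}$, and assume that $\|f\|\le\delta\e$ on a time interval. Then $H$ is microscopic, and $\|H\|\lesssim\delta\|f\|$ by Lemma \ref{bil}. The operator $\FL$ now has constant coefficients, so \eqref{gap} gives
\begin{equation}\label{g1}
\frac d{dt}\|f\|^2+\frac c\e\|f^\perp\|^2\lesssim\delta^2\e\|f\|^2+\rho\|f\| .
\end{equation}
Put $\mathcal G_*=\sum_{|\gamma|\le2}\mathcal G(\partial^\gamma f)$. Since $\|\Tr f\|\lesssim\e^{-1}\|f^\perp\|+\delta\|f\|+\rho$, Lemma \ref{macro} gives, for small $\delta$,
\begin{equation}\label{g2}
\frac d{dt}\mathcal G_*+c\|f\|^2\lesssim\frac1{\e^2}\|f^\perp\|^2+\rho\|f\| .
\end{equation}
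Let $E=\|f\|^2+\varsigma\e\mathcal G_*$. Choose first $\varsigma$ and then $\delta_0$ small. Then $E\simeq\|f\|^2$, and \eqref{g1}--\eqref{g2} yield
\[
E'+2\lambda_1\e E\lesssim\rho\sqrt E
\]
for some $\lambda_1\in(0,\lambda_0]$. By \eqref{rho},
\[
\|f(t)\|\lesssim\int_0^te^{-\lambda_1\e(t-\tau)}\rho(\tau)\,d\tau\lesssim\delta\e^3(1+t)e^{-\lambda_1\e t}\lesssim\delta\e^2 .
\]
For small $\e$ this improves the assumption $\|f\|\le\delta\e$, so the solution is global. The estimates \eqref{err2} follow from $\|\J^\mu[f]\|_{H^2}\lesssim\|f\|$ and Proposition \ref{approx}. This completes the proof of Theorem \ref{thm3}. \qed

\end{document}
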